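# How much can complex polynomial planks cover? Sharp volume bounds in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glazyrin, Karasev and Polyanskii proved that the open $\delta_k$-neighbourhoods of the zero sets of complex polynomials $P_k$ miss a point of the ball $B_R\subset\mathbb C^d$ if $s=\sum\delta_k^2\deg P_k\le R^2$. We prove that they miss at least the fraction $(1-s/R^2)^d$ of its volume, and this is sharp. The bound extends to every ellipsoid in $\mathbb R^{2d}$, with its symplectic capacity in place of $\pi R^2$. We also prove sharp bounds for algebraic sets of arbitrary codimension, where mutually orthogonal linear subspaces are extremal. Finally, we replace the constant $1/e$ in the real theorem of the same authors by $1$, which is optimal for that statement.

## 1. Introduction

We write $B_R$ for the closed ball of radius $R$ about the origin, $Z(P)$ for the zero set of $P$, and $\operatorname{ord}_q$ for the order of vanishing at $q$. Put $x_+=\max(x,0)$. The measure $\gamma$ has density $\pi^{-d}e^{-|z|^2}$ on $\mathbb C^d$, and $\sigma$ is the uniform probability measure on a sphere.

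### Known results

Ball's complex plank theorem [Ba] concerns neighbourhoods of hyperplanes through the origin. Ortega-Moreno [OM] simplified its proof. Glazyrin, Karasev and Polyanskii extended it to homogeneous polynomials [GKP1] and then to all polynomials [GKP2].

For nonzero $P_1,\dots,P_N\in\mathbb C[z_1,\dots,z_d]$ and $\delta_1,\dots,\delta_N>0$, put
$$
s=\sum_k\delta_k^2\deg P_k,\qquad
G=\Big\{z:\ |z-q|^2\ge\sum_k\delta_k^2\operatorname{ord}_qP_k\ \text{ for all }q\Big\}.\tag{1}
$$
The set $G$ is closed, and its points are at distance at least $\delta_k$ from $Z(P_k)$ for every $k$.

**Main theorem of [GKP2].** *If $s\le R^2$, every maximum point of $e^{-|z|^2/2}\prod|P_k|^{\delta_k^2}$ on $B_R$ is at distance at least $\delta_k$ from $Z(P_k)$ for all $k$.*

This gives an uncovered point, but no bound on the size of the uncovered set. The recent strong polarization inequalities for real linear forms [MO, GOP] are also existence statements.

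For real planks in a ball, Bakaev and Polyanskii [BP] recently found the largest volume that can be covered, solving a problem of K. Bezdek. A volume version for zones on the real sphere is conjectured by Kunisky [Ku].

For tubes around complex varieties, there are exact formulas in the smooth projective case at small radii [Gr], lower bounds [Kl], and upper bounds linear in the degree [AK, §5]. Upper bounds that are additive over the planks cannot recover the plank theorem: for thin central planks in $B_1$ they become vacuous when $s$ is of order $1/d$.

### New results

By Williamson's theorem, every ellipsoid $E\subset\mathbb R^{2d}=\mathbb C^d$ is a translate of
$$
S\Big\{\zeta:\ \sum_j|\zeta_j|^2/r_j^2\le1\Big\},\qquad 0<r_1\le\dots\le r_d,\tag{2}
$$
where $S$ is a real-linear symplectic map. Its symplectic capacity is $c(E)=\pi r_1^2$.

**Theorem 1.** *In the notation (1), for every $R>0$,*
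$$
\operatorname{vol}(G\cap B_R)\ \ge\ (1-s/R^2)_+^d\,\operatorname{vol}B_R .\tag{3}
$$
*More generally, for every ellipsoid $E\subset\mathbb R^{2d}$,*
$$
\operatorname{vol}(G\cap E)\ \ge\ \big(1-\pi s/c(E)\big)_+^d\,\operatorname{vol}E .
$$

Letting $R\downarrow\sqrt s$ in (3) gives $G\cap B_{\sqrt s}\neq\emptyset$. Thus the covering theorem of [GKP2] is the endpoint case of (3). Our proof also recovers the assertion about maximum points (Remark 8).

The bound (3) is sharp. The map $z\mapsto(|z_1|^2,\dots,|z_d|^2)$ sends volume to $\pi^d$ times Lebesgue measure on $\mathbb R_+^d$. It follows that $P_k=z_1^{n_k}$ gives equality for all $d$, $n_k$ and $\delta_k$. If $\sum\deg P_k\le d$, take the $P_k$ to be products of coordinates with no coordinate used twice. Then equality holds even with $G$ replaced by the whole complement of the $\delta_k$-neighbourhoods.

A *unitary plank* with cross-section $A$ is a set $\{z:\langle z,u\rangle\in A\}$, where $|u|=1$ and $A\subset\mathbb C$ is measurable.

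**Corollary 2.** *Finitely many unitary planks of total cross-section area $a$ leave uncovered at least the fraction $(1-a/c(E))_+^d$ of any ellipsoid $E$. In particular, if they cover $E$, then $a\ge c(E)$. For a ball, a single round central plank covers the largest possible volume.*

The last assertion is the complex analogue of the theorem of [BP]. The bound $a\ge c(E)$ proves the subadditivity conjectured by Akopyan, Karasev and Petrov [AKP] in the case of an ellipsoid covered by unitary planks. The case of a ball is in [GKP2].

Next we allow any codimension. Let $Y_1,\dots,Y_N$ be nonempty complex algebraic sets, where $Y_k$ has pure codimension $c_k\ge1$ and degree $n_k$. They may be singular or reducible. Put
$$
G_Y=\{z:\ \operatorname{dist}(z,Y_k)\ge\delta_k\ \text{ for all }k\}.
$$
If $\sum n_kc_k\le d$, choose pairwise disjoint blocks $J_{k,i}\subset\{1,\dots,d\}$, $1\le i\le n_k$, with $|J_{k,i}|=c_k$. Put
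$$
G^*=\Big\{z:\ \sum_{j\in J_{k,i}}|z_j|^2\ge\delta_k^2\ \text{ for all }k,i\Big\}.
$$
This is the set $G_Y$ obtained when each $Y_k$ is a union of $n_k$ linear subspaces and all the normal spaces are mutually orthogonal.

**Theorem 3.** *Let $Y_k\subset\mathbb C^d$ be as above.*

*(a) If $\sum n_kc_k\le d$, then $\operatorname{vol}(G_Y\cap B_R)\ge\operatorname{vol}(G^*\cap B_R)$ for every $R>0$.*

*(b) In every dimension,*
$$
\gamma(G_Y)\ \ge\ \prod_k\Big(e^{-\delta_k^2}\sum_{j=0}^{c_k-1}\frac{\delta_k^{2j}}{j!}\Big)^{n_k}.
$$
*The orthogonal configuration gives equality in both parts.*

For example, suppose the $\delta$-neighbourhood of a linear subspace has Gaussian measure $p$. Then the $\delta$-neighbourhood of any variety of the same dimension and of degree $n$ has measure at most $1-(1-p)^n$.

For hyperplanes, (b) says that every centred circularly symmetric complex Gaussian vector $(X_k)$ with $\mathbb E|X_k|^2=1$ satisfies
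$$
\mathbb P\big(|X_k-b_k|\ge\delta_k\text{ for all }k\big)\ge e^{-\sum\delta_k^2}\qquad(b_k\in\mathbb C).
$$
So independent coordinates make $\min_k|X_k|$ stochastically smallest. This solves the complex version of the problem studied in [Ku]. In the real case independence is not extremal.

**Theorem 4.** *Let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb C^{d+1}$, $d\ge1$.*

*(a) If the $P_k\in\mathbb C[z_0,\dots,z_d]$ are homogeneous, then $\sigma(G)\ge(1-s)_+^d$.*

*(b) If the $Y_k\subset\mathbb C^{d+1}$ are cones and $\sum n_kc_k\le d$, then $\sigma(G_Y)\ge\sigma(G^*)$.*

The real theorem of [GKP2] assumes $\sum\delta_k\deg P_k\le1/e$. It states that some maximum point of $\prod|P_k|^{\delta_k}$ on the real sphere is at angular distance at least $\delta_k$ from the zeros of each $P_k$ on the sphere. We find the best constant.

**Theorem 5.** *Let $d\ge2$, let $P_k\in\mathbb R[x_1,\dots,x_d]$ have nonzero restrictions to $S^{d-1}$, and suppose $\tau=\sum\delta_k\deg P_k\le1$. Let $G_{\mathbb R}$ be the set of points of $S^{d-1}$ at Euclidean, and hence angular, distance at least $\delta_k$ from $Z(P_k)\cap S^{d-1}$ for all $k$. Then $G_{\mathbb R}$ contains every maximum point of $\prod|P_k|^{\delta_k}$ on $S^{d-1}$, and*
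$$\sigma(G_{\mathbb R})\ge(1-\tau)^{d-1}.$$
*For every $C>1$ there is an example with $\tau=C$ in which all maximum points are at angular distance less than $\delta_1$ from $Z(P_1)\cap S^{d-1}$.*

The paper [GKP2] conjectures that a point at the required angular distances exists whenever $\tau\le\pi/2$. We do not prove this. Theorem 5 shows that maximizing this product cannot prove it.

### Method

Instead of maximizing one function, we count the dimension of a space of functions that vanish to high order on the given sets. The density of such a space is known as a partial Bergman kernel. Its decay on a "forbidden region" was studied by Shiffman and Zelditch [SZ], Berman [Be], and Ross and Singer [RS], among others. We need only an elementary estimate, with the exact radius. In higher codimension the main new ingredient is the dimension bound of Proposition 9. Theorem 5 also uses Lorentz's inequality for incomplete polynomials [Lo].

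## 2. From dimension to volume

For $M\ge1$, let $\mathcal F_M$ be the Fock space of entire functions on $\mathbb C^d$ with
$$
\|f\|^2=(M/\pi)^d\int|f(z)|^2e^{-M|z|^2}\,d\mathrm{vol}<\infty .
$$
The functions $(\sqrt M z)^\alpha/\sqrt{\alpha!}$, $\alpha\in\mathbb Z_{\ge0}^d$, form an orthonormal basis. Let $\mathcal P_D$ be the space of polynomials of degree at most $D$.

For a finite-dimensional subspace $V\subset\mathcal F_M$ with orthonormal basis $(f_j)$, define
$$
\rho_V(z)=e^{-M|z|^2}\sum_j|f_j(z)|^2=e^{-M|z|^2}\max_{f\in V,\ \|f\|\le1}|f(z)|^2 .
$$
Then $\rho_V$ increases with $V$, and $\int\rho_V\,d\mathrm{vol}=(\pi/M)^d\dim V$. Let $\Pi(\lambda)$ denote a Poisson variable of mean $\lambda$.

**Lemma 6.** *We have $\rho_{\mathcal P_D}(z)=\mathbb P\big(\Pi(M|z|^2)\le D\big)$. If every $f\in V$ vanishes to order at least $m$ at $q$, then*
$$
\rho_V(z)\le\mathbb P\big(\Pi(M|z-q|^2)\ge m\big).
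$$
*In particular $\rho_V\le1$ for every $V$.*

*Proof.* The first claim follows from $\sum_{|\alpha|=n}|z^\alpha|^2/\alpha!=|z|^{2n}/n!$.

For the second, consider
$$
W_af(z)=e^{M\langle z,a\rangle-M|a|^2/2}f(z-a),\qquad \langle z,a\rangle=\sum_j z_j\bar a_j .
$$
This operator translates the function $|f|^2e^{-M|z|^2}$ by $a$. So it is unitary, and we may assume $q=0$. Then $f\in V$ involves only monomials with $|\alpha|\ge m$. Cauchy–Schwarz gives
$$|f(z)|^2\le\|f\|^2\sum_{n\ge m}(M|z|^2)^n/n!.\qquad\blacksquare$$

We say that finite-dimensional spaces $H_M\subset\mathcal F_M$ *fill* a compact set $K$ if, as $M\to\infty$,
$$
\rho_{H_M}\to1\ \text{ almost everywhere on }K,\qquad(\pi/M)^d\dim H_M\to\operatorname{vol}K .
$$
By Lemma 6 and the formula $\dim\mathcal P_D=\binom{D+d}{d}$, the spaces $\mathcal P_D$ with $D=MR^2+O(1)$ fill $B_R$.

**Lemma 7.** *Suppose that $H_M$ fill $K$, that $V_M\subset H_M$ are subspaces, and that $\Gamma\subset\mathbb C^d$ is closed. Suppose that for each $z\notin\Gamma$ there are $q\in\mathbb C^d$ and $\lambda>|z-q|^2$ such that, for all $M$, every $f\in V_M$ has $\operatorname{ord}_qf\ge M\lambda$. Then*
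$$
\operatorname{vol}(\Gamma\cap K)\ \ge\ \limsup_{M\to\infty}\,(\pi/M)^d\dim V_M .
$$

*Proof.* Since $\rho_{V_M}\le\rho_{H_M}\le1$,
$$
(\pi/M)^d\dim V_M\le\operatorname{vol}(\Gamma\cap K)+\int_{K\setminus\Gamma}\rho_{V_M}+\int_{\mathbb C^d\setminus K}\rho_{H_M}.
$$
By Lemma 6 and the law of large numbers, $\rho_{V_M}\to0$ pointwise outside $\Gamma$. So the first integral tends to $0$ by bounded convergence. The second equals $(\pi/M)^d\dim H_M-\int_K\rho_{H_M}$, which tends to $0$ because $H_M$ fill $K$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

Put $F_M=\prod_kP_k^{\lceil M\delta_k^2\rceil}$. Then
$$
\deg F_M=Ms+O(1),\qquad\operatorname{ord}_qF_M\ge M\sum_k\delta_k^2\operatorname{ord}_qP_k .
$$
Hence any spaces $V_M$ consisting of multiples of $F_M$ satisfy the vanishing hypothesis of Lemma 7 with $\Gamma=G$.

### The ball

We may assume $s<R^2$. Take $D=\lfloor MR^2\rfloor$ and $V_M=F_M\cdot\mathcal P_{D-\deg F_M}\subset\mathcal P_D$. Then
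$$(\pi/M)^d\dim V_M\to\pi^d(R^2-s)^d/d!,$$
and Lemma 7 gives (3).

**Remark 8.** Let $\Phi=e^{-|z|^2/2}\prod|P_k|^{\delta_k^2}$. Then $|F_M|^2e^{-M|z|^2}=\Phi^{2M}\prod|P_k|^{2\epsilon_k}$ with $0\le\epsilon_k<1$. Since $\Phi^2\prod\max(1,|P_k|^2)$ is integrable, $\|F_M\|^2=O\big(M^d(\max\Phi)^{2M}\big)$. So at a global maximum point of $\Phi$, the density $\rho_{\mathbb CF_M}$ is at least a positive constant times $M^{-d}$. By Lemma 6 this density is exponentially small at every point outside $G\cap B_{\sqrt s}$. All global maximum points therefore lie in $G\cap B_{\sqrt s}$, which recovers the full statement of [GKP2].

### Ellipsoids

The statement is invariant under translations, so let $E$ be given by (2). We may assume $s<r_1^2$. We construct spaces that fill $E$ and behave well under multiplication by polynomials.

We work first in $\mathcal F_1$, with basis $e_\alpha=z^\alpha/\sqrt{\alpha!}$. The metaplectic representation [Fo, Ch. 4] provides a unitary operator $U$ on $\mathcal F_1$ such that $UW_aU^{-1}=W_{Sa}$ for all $a\in\mathbb C^d$. Define
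$$
H(t)=\operatorname{span}\Big\{Ue_\alpha:\ \sum_j\alpha_j/r_j^2\le t\Big\}.
$$
Counting lattice points in a simplex gives
$$
\dim H(t)\sim t^d\,r_1^2\cdots r_d^2/d!=(t/\pi)^d\operatorname{vol}E\qquad(t\to\infty).\tag{4}
$$

*Claim A. Multiplication by a polynomial of degree $n$ maps $H(t)$ into $H(t+n/r_1^2)$.*

Put $X_a=\sum_j(\bar a_jz_j-a_j\partial_j)$. As the real number $\epsilon$ tends to $0$, the quotient $(W_{\epsilon a}e_\alpha-e_\alpha)/\epsilon$ tends to $X_ae_\alpha$ in norm. Norm convergence implies pointwise convergence. So differentiating $W_{\epsilon Sa}Ue_\alpha=UW_{\epsilon a}e_\alpha$ gives
$$X_{Sa}Ue_\alpha=UX_ae_\alpha.$$
If $b$ is the $j$th standard basis vector, then $X_b+iX_{ib}$ is multiplication by $2z_j$. Since $S$ is onto, $z_jUe_\alpha$ is a linear combination of functions $Ue_\beta$, where $\beta$ differs from $\alpha$ by $\pm1$ in one coordinate. Such a change increases $\sum\alpha_j/r_j^2$ by at most $1/r_1^2$. This proves Claim A.

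*Claim B. If $z$ is an interior point of $E$, then $\rho_{H(M)}(\sqrt Mz)\to1$, where the density is taken in $\mathcal F_1$.*

Write $z=S\zeta$, $\lambda=\sum|\zeta_j|^2/r_j^2<1$ and $\eta=\sqrt M\zeta$. The reproducing formula $f(w)e^{-|w|^2/2}=\langle f,W_w1\rangle$ gives
$$
\rho_{H(M)}(S\eta)=\sum_{\sum_j\alpha_j/r_j^2\le M}|\langle e_\alpha,W_\eta g\rangle|^2,\qquad g=U^{-1}1 .
$$
Since $\|W_\eta g\|=1$, it suffices to show that the sum over the remaining $\alpha$ tends to $0$. We show this for every fixed $g\in\mathcal F_1$. Polynomials are dense and $W_\eta$ is unitary, so we may assume that $g$ is a polynomial.

The operator $L=\sum r_j^{-2}z_j\partial_j$ has eigenvalue $\sum\alpha_j/r_j^2$ on $e_\alpha$, and
$$
LW_\eta g=W_\eta\sum_jr_j^{-2}(z_j+\eta_j)(\partial_j+\bar\eta_j)g .
$$
Hence $\|(L-M\lambda)W_\eta g\|^2=O(M)$. The remaining sum is therefore at most $O(M)/(M-M\lambda)^2$, which tends to $0$. This proves Claim B.

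The map $T_Mf(z)=f(\sqrt Mz)$ is a unitary map from $\mathcal F_1$ to $\mathcal F_M$. By (4) and Claim B, the spaces $H_M=T_MH(M)$ fill $E$. By Claim A,
$$
V_M=F_M\cdot T_MH\big(M-\deg F_M/r_1^2\big)\subset H_M .
$$
By (4), $(\pi/M)^d\dim V_M\to(1-s/r_1^2)^d\operatorname{vol}E$. Lemma 7 completes the proof of Theorem 1. ∎

### Proof of Corollary 2

We may assume $a<c(E)$. Enlarge the cross-sections to open sets of total area less than $a+\epsilon$. By Vitali's theorem, each open set is the union of finitely many disjoint open discs and a remainder of area less than $\epsilon$.

A disc of radius $\delta$ corresponds to the $\delta$-neighbourhood of an affine hyperplane. Theorem 1 applies to these hyperplanes with $\pi s\le a+\epsilon$. The planks over the remainders meet $E$ in total volume $O(\epsilon)$. Let $\epsilon\to0$.

The plank $\{\pi|z_1|^2<a\}$ attains the bound for $E=B_R$. ∎

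## 4. Arbitrary codimension

In higher codimension, the polynomials vanishing on $Y_k$ are not the multiples of a single polynomial. The next result replaces the easy dimension count used above. Up to a bounded shift in degree, it says that the orthogonal configuration imposes the most conditions.

**Proposition 9.** *Let $Y_k\subset\mathbb C^d$ satisfy $\sum n_kc_k\le d$, and put $\ell=\prod_kn_k!$. For integers $D\ge0$ and $m_k\ge1$, let*
$$
\Lambda=\Big\{\alpha\in\mathbb Z_{\ge0}^d:\ |\alpha|\le D,\ \sum_{j\in J_{k,i}}\alpha_j\ge m_k\text{ for all }k,i\Big\},
$$
$$
I=\{f\in\mathcal P_{D+2\ell}:\ \operatorname{ord}_qf\ge m_k\text{ for all }k\text{ and all }q\in Y_k\}.
$$
*Then $\dim I\ge|\Lambda|$.*

*Proof.* We pass to a finite cover on which each $Y_k$ splits into $n_k$ sheets. There we deform coordinate subspaces to these sheets. We then return to $\mathbb C^d$ by taking traces.

**Step 1: projections.** We use the standard description of an algebraic set under a generic linear projection [Ch]. For each $k$ there are linear coordinates $z\mapsto(p_kz,p_k'z)\in\mathbb C^{d-c_k}\times\mathbb C^{c_k}$ and a nonzero polynomial $\Delta_k$ on $\mathbb C^{d-c_k}$ with these properties:

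- $|y|\le C(1+|p_ky|)$ for all $y\in Y_k$;
- locally over $\{\Delta_k\ne0\}$, the set $Y_k$ is a union of $n_k$ disjoint graphs of holomorphic maps;
- the part of $Y_k$ over $\{\Delta_k\ne0\}$ is dense in $Y_k$.

Put $\Omega=\{z:\Delta_k(p_kz)\ne0\text{ for all }k\}$. We may assume that $\Omega\cap Y_k$ is dense in $Y_k$ for each $k$.

To justify this, choose in each irreducible component of each $Y_k$ a point $q$ with $\Delta_k(p_kq)\ne0$. For generic vectors $v_1,\dots,v_N$, all these points satisfy $\Delta_{k'}(p_{k'}(q+v_k-v_{k'}))\ne0$ for all $k'$. So for the translates $Y_k+v_k$, the corresponding Zariski open set $\Omega$ meets every component, and is therefore dense in it.

Suppose the proposition holds for such translates. Let all $v_k\to0$ and take a convergent sequence of the resulting $|\Lambda|$-dimensional subspaces in the Grassmannian of $\mathcal P_{D+2\ell}$. Vanishing of derivatives passes to the limit, so the limit subspace lies in $I$.

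**Step 2: the cover and the trace.** Let $X$ be the set of pairs $(z,y)$ such that $z\in\Omega$, $y=(y_{k,i})$, and for each $k$ the tuple $(y_{k,1},\dots,y_{k,n_k})$ is an ordering of $Y_k\cap p_k^{-1}(p_kz)$. Then $X\to\Omega$ is an unramified holomorphic covering with $\ell$ sheets, possibly disconnected. On $X$ we have $|y|\le C'(1+|z|)$.

Let $A_n$ be the finite-dimensional space of restrictions to $X$ of polynomials in $(z,y)$ of degree at most $n$. For $f\in A_n$, define
$$
\operatorname{Tr}f(z)=\sum_{y:\,(z,y)\in X}f(z,y).
$$
This function is holomorphic on $\Omega$ and bounded by a constant times $(1+|z|)^n$. By Riemann's extension theorem and Liouville's theorem, $\operatorname{Tr}f\in\mathcal P_n$.

By Lagrange interpolation, choose $a_1,\dots,a_\ell\in A_\ell$ that restrict to a basis of the functions on one fibre of $X$. The polynomial $\det\big(\operatorname{Tr}(a_\mu a_\nu)\big)$, evaluated at $z\in\Omega$, is the square of the determinant of the values of the $a_\nu$ on the fibre over $z$. This polynomial is nonzero. So the $a_\nu$ form a basis on every fibre over a dense open subset of $\Omega$. This has two consequences:

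1. The functions $a_\nu z^\alpha$, for $1\le\nu\le\ell$ and $\alpha\in\mathbb Z_{\ge0}^d$, are linearly independent on $X$.
2. The linear map $\Theta:A_{D+\ell}\to(\mathcal P_{D+2\ell})^\ell$ given by $\Theta f=(\operatorname{Tr}(a_\nu f))_\nu$ is injective.

**Step 3: deformation.** Define $h:X\to\mathbb C^d$ as follows. Its block of coordinates $J_{k,i}$ is $p_k'(z-y_{k,i})$, and its remaining coordinates are $0$. All coordinates of $h$ lie in $A_1$. For $\epsilon\ne0$, put
$$
V_\epsilon=\operatorname{span}\{a_\nu\,(h+\epsilon z)^\alpha:\ 1\le\nu\le\ell,\ \alpha\in\Lambda\}\subset A_{D+\ell}.
$$
The vectors $a_\nu(z+th)^\alpha$, $\alpha\in\Lambda$, depend polynomially on $t$. They are independent at $t=0$ by consequence 1, and hence for all but finitely many $t$. Taking $t=1/\epsilon$ shows that $\dim V_\epsilon=\ell|\Lambda|$ for all small $\epsilon\ne0$.

Choose a sequence $\epsilon\to0$ along which $V_\epsilon$ converges in the Grassmannian of $A_{D+\ell}$. Call the limit $V$. Then $\dim V=\ell|\Lambda|$.

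We claim that every $f\in V$ vanishes to order at least $m_k$ at every point $x=(q,y)\in X$ with $q\in Y_k$.

Since $q\in Y_k\cap p_k^{-1}(p_kq)$, we have $y_{k,i}=q$ for some $i$. Use $z$ as a local coordinate on $X$ near $x$. The block $J_{k,i}$ of $h$ then has the form $p_k'z-\psi(p_kz)$ with $\psi$ holomorphic. It vanishes at $x$ and has surjective differential there. By the implicit function theorem, the same block of $h+\epsilon z$ has a zero $x_\epsilon$ with $x_\epsilon\to x$.

By the definition of $\Lambda$, every element of $V_\epsilon$ vanishes to order at least $m_k$ at $x_\epsilon$. Write $f=\lim f_\epsilon$ with $f_\epsilon\in V_\epsilon$. The space $A_{D+\ell}$ is finite-dimensional, so the convergence is locally uniform together with all derivatives. The claim follows.

**Step 4: descent.** Let $f\in V$. By Step 3, each polynomial $\operatorname{Tr}(a_\nu f)$ vanishes to order at least $m_k$ on $Y_k\cap\Omega$, and by density on all of $Y_k$. So $\Theta$ embeds $V$ in $I^\ell$. Hence $\ell|\Lambda|\le\ell\dim I$. ∎

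### Proof of Theorem 3

(a) Apply Proposition 9 with $D=\lfloor MR^2\rfloor$ and $m_k=\lceil M\delta_k^2\rceil$. Put $V_M=I$ and $H_M=\mathcal P_{D+2\ell}$. Since $\ell$ does not depend on $M$, Lemma 7 applies with $K=B_R$ and $\Gamma=G_Y$.

The ratio $|\Lambda|/M^d$ tends to the volume of the polytope
$$
\Big\{t\in\mathbb R_+^d:\ \sum_jt_j\le R^2,\ \sum_{j\in J_{k,i}}t_j\ge\delta_k^2\text{ for all }k,i\Big\}.
$$
This volume is $\pi^{-d}\operatorname{vol}(G^*\cap B_R)$, which proves (a).

(b) Replacing each $Y_k$ by $Y_k\times\mathbb C^{d'}$ changes neither the codimensions, nor the degrees, nor $\gamma(G_Y)$. So we may assume $\sum n_kc_k\le d$. By (a),
$$
\gamma(G_Y)=\pi^{-d}\int_0^\infty e^{-t}\operatorname{vol}(G_Y\cap B_{\sqrt t})\,dt\ \ge\ \gamma(G^*).
$$
Under $\gamma$, the $|z_j|^2$ are independent exponential variables of mean $1$. Hence $\gamma(G^*)$ is the stated product. ∎

## 5. Proof of Theorem 4

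Let $\mathcal H_D\subset L^2(\sigma)$ be the space of homogeneous polynomials of degree $D$ on $\mathbb C^{d+1}$. Its dimension is $N_D=\binom{D+d}d$, and the monomials $(N_DD!/\alpha!)^{1/2}z^\alpha$ form an orthonormal basis. For $V\subset\mathcal H_D$ with orthonormal basis $(f_j)$, put $\rho_V=N_D^{-1}\sum|f_j|^2$. On the sphere,
$$\rho_V\le1,\qquad\int\rho_V\,d\sigma=\dim V/N_D.$$

Suppose all $f\in V$ vanish to order at least $m$ at a point $q\ne0$. After a unitary change of coordinates, $q$ lies on the $z_0$-axis. Then only monomials with $\alpha_1+\dots+\alpha_d\ge m$ occur. For $|z|=1$, Cauchy–Schwarz gives the binomial tail bound
$$
\rho_V(z)\le\mathbb P\big(\mathrm{Bin}(D,t)\ge m\big),\qquad t=1-|z_0|^2\le|z-q|^2 .\tag{5}
$$

(a) We may assume $s<1$. Then the condition in (1) for $q=0$ holds on the whole sphere. Take $V_M=F_M\mathcal H_{M-\deg F_M}\subset\mathcal H_M$, with $F_M$ as in Section 3. By (5), $\rho_{V_M}\to0$ on the sphere outside $G$. Bounded convergence gives
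$$\sigma(G)\ge\lim\dim V_M/N_M=(1-s)^d.$$

(b) We may assume that all $\delta_k<1$, since otherwise $\sigma(G^*)=0$. After a unitary change of coordinates, no component of any $Y_k$ lies in $\{z_0=0\}$. Apply Proposition 9 to the sets $Y_k\cap\{z_0=1\}$, with $D=M$ and $m_k=\lceil M\delta_k^2\rceil$.

Homogenizing gives a space $V_M\subset\mathcal H_{M+2\ell}$ of dimension at least $|\Lambda|$. Its elements vanish to order at least $m_k$ on $Y_k\cap\{z_0\neq0\}$, and hence on $Y_k$. By (5) and bounded convergence,
$$
\sigma(G_Y)\ge\lim|\Lambda|/N_{M+2\ell}=\sigma(G^*).
$$
The last equality holds because $(|z_1|^2,\dots,|z_d|^2)$ is uniformly distributed on the simplex $\{t\in\mathbb R_+^d:\sum t_j\le1\}$. ∎

## 6. Proof of Theorem 5

We include a short proof of the form of Lorentz's inequality [Lo] that we need.

**Lemma 10.** *Let $0<\theta<1$ and $0\le x<\theta^2$. There is $\kappa=\kappa(\theta,x)\in[0,1)$ such that every polynomial $p$ with $\deg p\le n$ and $\operatorname{ord}_0p\ge\theta n$, where $n\ge1$, satisfies $|p(x)|\le\kappa^n\max_{[0,1]}|p|$.*

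*Proof.* Put
$$b=\frac{1-\theta}{1+\theta},\qquad \xi(w)=\frac{1+\theta^2}2-\frac{1-\theta^2}4\,(w+w^{-1}).$$
The map $\xi$ sends the unit circle onto $[\theta^2,1]$ and the interval $[b,1)$ onto $[0,\theta^2)$, with $\xi(b)=0$. The polynomial $w^np(\xi(w))$ vanishes to order at least $\theta n$ at $b$. For $x=\xi(w)$ with $w\in[b,1)$, the Schwarz lemma gives the bound with
$$
\kappa=\frac1w\Big(\frac{w-b}{1-bw}\Big)^\theta .
$$
This expression equals $1$ at $w=1$. On $(b,1)$,
$$
w\frac{d}{dw}\log\kappa=-1+\frac{\theta(1-b^2)}{1+b^2-b(w+w^{-1})}>-1+\theta\,\frac{1+b}{1-b}=0 .
$$
So $\kappa<1$ on $[b,1)$. ∎

Let $z,q\in S^{d-1}$ with $|z-q|<\delta<2$. Let $F$ be a real polynomial with $\deg F\le n$ and $\operatorname{ord}_qF\ge\delta n$. Let $T(t)$ be its restriction to a great circle through $q$ and $z$, parametrized by the angle from $q$. Then
$$T(t)^2+T(-t)^2=p(\sin^2(t/2)),$$
where $\deg p\le2n$ and $\operatorname{ord}_0p\ge\delta n$. Apply Lemma 10 with $\theta=\delta/2$ and $x=|z-q|^2/4$. This gives
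$$
F(z)^2\le2\kappa^{2n}\max_{S^{d-1}}F^2,\tag{6}
$$
where $\kappa<1$ depends only on $\delta$ and $|z-q|$.

Now put $F_M=\prod P_k^{\lceil M\delta_k\rceil}$ and $\Phi=\prod|P_k|^{\delta_k}$. For $z\in S^{d-1}\setminus G_{\mathbb R}$, choose $k$, a zero $q\in S^{d-1}$ of $P_k$, and $\delta$ with $|z-q|<\delta<\delta_k$. Here $\delta_k\le1$, because $P_k$ is not constant.

**Maximum points.** For large $M$, inequality (6) applies to $F_M$ with $n=M+\sum\deg P_k$. Thus $|F_M(z)|/\max|F_M|\to0$ for $z\notin G_{\mathbb R}$.

On the other hand, $|F_M|=\Phi^M\prod|P_k|^{\epsilon_k}$ with $0\le\epsilon_k<1$. No $P_k$ vanishes at a maximum point of $\Phi$, so at such a point this ratio stays bounded away from $0$. Hence all maximum points lie in $G_{\mathbb R}$.

**Measure.** We may assume $\tau<1$. Let $\mathcal Q_M\subset L^2(\sigma)$ consist of the restrictions of real polynomials of degree at most $M$. Its dimension is $N_M'\sim2M^{d-1}/(d-1)!$. By rotation invariance, the squares of the elements of an orthonormal basis sum to the constant $N_M'$. So $\max f^2\le N_M'\|f\|^2$ for $f\in\mathcal Q_M$.

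Let $V_M=F_M\mathcal Q_{M-\deg F_M}\subset\mathcal Q_M$. Multiplication by $F_M$ is injective, since $F_M$ is a nonzero analytic function on the connected sphere. Hence $\dim V_M/N_M'\to(1-\tau)^{d-1}$. The function
$$
\rho_M(z)=\frac1{N_M'}\max\{f(z)^2:\ f\in V_M,\ \|f\|\le1\}
$$
is at most $1$ and has integral $\dim V_M/N_M'$. By (6) with $n=M$, it tends to $0$ outside $G_{\mathbb R}$. Bounded convergence gives $\sigma(G_{\mathbb R})\ge(1-\tau)^{d-1}$.

**Optimality of the constant.** We use a theorem of Saff and Varga [SV] and von Golitschek [Go]. For $0<\theta<1$, every continuous function on $[0,1]$ that vanishes on $[0,\theta^2]$ is a uniform limit of polynomials $x^mQ(x)$ with $\liminf m/(m+\deg Q)\ge\theta$.

Given $C>1$, choose $0<\theta<\theta'<1$ with $\arcsin\theta'<C\theta$. Approximate a nonzero continuous real function supported in $(\theta^2,\theta'^2)$. We obtain a real polynomial $x^mQ(x)$ whose absolute value on $[0,1]$ is maximal only at points of $(\theta^2,\theta'^2)$, and for which $Cm/(m+\deg Q)>\arcsin\theta'$. Take
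$$
P_1=x_1,\qquad P_2=Q(x_1^2),\qquad\delta_2=\frac{C}{2(m+\deg Q)},\qquad\delta_1=2m\delta_2 .
$$
Then $\tau=C$ and $\Phi=|x_1^{2m}Q(x_1^2)|^{\delta_2}$. Every maximum point of $\Phi$ has $|x_1|<\theta'$. Its angular distance from $Z(P_1)\cap S^{d-1}$ is therefore less than $\arcsin\theta'<\delta_1$. ∎

## References

- [AK] A. Akopyan, R. Karasev, *Gromov's waist of non-radial Gaussian measures and radial non-Gaussian measures*, arXiv:1808.07350.
- [AKP] A. Akopyan, R. Karasev, F. Petrov, *Bang's problem and symplectic invariants*, J. Symplectic Geom. 17 (2019); arXiv:1404.0871.
- [Ba] K. Ball, *The complex plank problem*, Bull. London Math. Soc. 33 (2001), 433–442.
- [Be] R. Berman, *Bergman kernels and equilibrium measures for ample line bundles*, arXiv:0704.1640.
- [BP] E. Bakaev, A. Polyanskii, *Optimal partial plank coverings*, arXiv:2607.27483.
- [Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
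- [Fo] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
- [GKP1] A. Glazyrin, R. Karasev, A. Polyanskii, *Covering by planks and avoiding zeros of polynomials*, Int. Math. Res. Not. 2023, no. 13, 11684–11700.
- [GKP2] A. Glazyrin, R. Karasev, A. Polyanskii, *Extensions of polynomial plank covering theorems*, Bull. London Math. Soc. 56 (2024); arXiv:2211.10886.
- [Go] M. von Golitschek, *Approximation by incomplete polynomials*, J. Approx. Theory 28 (1980), 155–160.
- [GOP] D. Galicer, O. Ortega-Moreno, D. Pinasco, *Strong polarization and entropy*, arXiv:2606.02567.
- [Gr] A. Gray, *Tubes*, 2nd ed., Birkhäuser, 2004.
- [Kl] B. Klartag, *Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets*, arXiv:1702.02315.
- [Ku] D. Kunisky, *A revision of Litvak's conjecture on Gaussian minima and a volumetric zone conjecture*, arXiv:2605.02023.
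- [Lo] G. G. Lorentz, *Approximation by incomplete polynomials (problems and results)*, in Padé and Rational Approximation, Academic Press, 1977, 289–302.
- [MO] Á. D. Martínez, O. Ortega-Moreno, *Polarization problems and Coxeter systems*, arXiv:2605.28744.
- [OM] O. Ortega-Moreno, *The complex plank problem, revisited*, arXiv:2111.03961.
- [RS] J. Ross, M. Singer, *Asymptotics of partial density functions for divisors*, arXiv:1312.1145.
- [SV] E. B. Saff, R. S. Varga, *Uniform approximation by incomplete polynomials*, Internat. J. Math. Math. Sci. 1 (1978), 407–420.
- [SZ] B. Shiffman, S. Zelditch, *Random polynomials with prescribed Newton polytope*, J. Amer. Math. Soc. 17 (2004), 49–108.
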